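# Decidability of expanding products of modal logics over linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional modal logics whose first dimension is a linear flow of time and whose second dimension is a transitive frame that may grow as time passes. These expanding products are known to be decidable over finite flows and undecidable over the natural numbers. The case of arbitrary linear flows was left open by Gabelaia, Kurucz, Wolter, and Zakharyaschev in 2006. We prove that the expanding product of K4.3, S4.3, or the logic of the rationals with any of K4, S4, K4.3, and S4.3 is decidable. The proof combines a contraction argument with compactness. It also decides monodic first-order temporal logic with unary predicates, equality, and a rigid linear order on expanding domains. Finally, we show that the products become undecidable when the second component is GL, Grz, GL.3, or Grz.3.

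## 1. Introduction

Products of modal logics describe a relational structure together with its evolution in time, and they underlie many temporal description logics and spatio-temporal logics [4]. When both dimensions are transitive, they are usually undecidable. Marx and Reynolds showed this for compass logic [14], Reynolds and Zakharyaschev for products of linear logics such as K4.3 × K4.3 [19], and Gabelaia et al. for products of transitive logics with frames of unbounded depth [5].

A natural weakening, due to Kurucz and Zakharyaschev [13], lets the structure acquire new elements as time passes. The resulting logics $L_1\times^e L_2$ are called *expanding products*. Gabelaia et al. [6] proved that they are decidable, though not in primitive recursive time, when time ranges over finite transitive frames or finite linear orders and $L_2$ is one of the standard transitive logics. Over the natural numbers they are undecidable, as shown by Konev, Wolter, and Zakharyaschev [11]. Neither result covers the class of *all* linear flows, or the rationals. The decision problem for logics such as $\mathrm{K4.3}\times^e\mathrm{K4.3}$ and $\mathrm{S4.3}\times^e\mathrm{S4}$ was left open in [6] and, to our knowledge, has remained so. Recent work nearby concerns axiomatizations of expanding products with GL [1] and decision procedures for intuitionistic modal logics, where domains expand along a branching order [7].

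In this paper we settle the problem for linear time. Let $L_1$ be K4.3, S4.3, or the logic of $(\mathbb Q,<)$. We prove that $L_1\times^e L_2$ is

- decidable if $L_2$ is K4, S4, K4.3, or S4.3;
- undecidable if $L_2$ is GL, Grz, GL.3, or Grz.3.

On linearly ordered domains, decidability extends to the monodic first-order language [10] with unary predicates, equality, and the order relation.

Our proof borrows terminology from, and in one step resembles, the contraction method that Montanari, Puppis, Sala, and Sciavicco devised for the interval logic $AB\bar B$ [16]. There, a model is a grid whose rows grow with time, and a row is summarized by its *shading*, the set of colours that occur on it. When one shading is contained in another, the future of the second row can be attached to the first, column by column. Our columns are ordered, so a shading must record the finite coloured *patterns* of a row, and Kruskal's theorem replaces the counting of shadings. The use of Kruskal's theorem on expanding domains goes back to [6, 11], and our fixpoint computation follows the usual scheme for well-structured systems [3].

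The new step concerns infinite flows. We show that over arbitrary linear orders no condition at infinity is needed. It is enough that, out of any finite set of pending requests, one can be fulfilled while the others are fulfilled or stay pending. This condition is modelled on the tableau rules for linear modal logics (see [8]). A ranking argument and compactness turn it into a model. A similar contrast between $\mathbb N$ and $\mathbb Q$ is known for the interval logic $A\bar AB\bar B$ [15].

Section 2 presents the logics and defines shadings. Section 3 proves decidability, Section 4 proves undecidability, and Section 5 lists what remains open.

## 2. Expanding products over linear time

This section fixes the languages, places the columns of a model in the binary tree, and introduces the objects on which the algorithm works.

### 2.1. Syntax and semantics

Bimodal formulas are built from propositional variables with the Boolean connectives and two diamonds $\Diamond$ and $\blacklozenge$, whose duals are $\Box$ and $\blacksquare$. An *expanding model* consists of a frame $(T,<)$ of *instants*, a nonempty frame $(V_t,\sqsubset)$ for each $t\in T$, and a valuation on the points $(t,a)$ with $a\in V_t$. We require $V_s$ to be an induced subframe of $V_t$ whenever $s<t$. We call $V_t$ the *domain* at $t$ and its elements *columns*. The relations $<$ and $\sqsubset$ need not be irreflexive. The modal clauses are:

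- $(t,a)\models\Diamond\theta$ iff $(s,a)\models\theta$ for some $s>t$;
- $(t,a)\models\blacklozenge\theta$ iff $(t,b)\models\theta$ for some $b\in V_t$ with $a\sqsubset b$.

We identify each logic with its usual class of frames. K4 is the class of transitive frames. K4.3 requires in addition that distinct successors of a point be comparable. GL and GL.3 consist of the irreflexive members of these classes that have no infinite ascending chain. S4, S4.3, Grz, and Grz.3 consist of the reflexive closures of the members of these four classes, and $\mathrm{Log}\,\mathbb Q$ stands for the single frame $(\mathbb Q,<)$.

The logic $L_1\times^e L_2$ is the set of formulas true at all points of all expanding models with $(T,<)$ in $L_1$ and all domains in $L_2$. We work with the dual problem of satisfiability.

A *flow* is a transitive frame in which any two distinct instants are comparable. It is *dense* if every instant has a later one, and $s<t$ implies $s<u<t$ for some $u$. A K4.3 frame becomes a flow when restricted to the instant of evaluation and its successors, so we only consider models over flows.

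The *monodic language* is first-order logic with equality, the binary symbol $\sqsubset$, and unary predicates, together with the operator $\Diamond$, which may be applied to formulas with at most one free variable. It is interpreted in expanding models, with quantifiers at $t$ ranging over $V_t$. The standard translation of $\blacklozenge$ turns a bimodal formula $\theta$ into an equivalent monodic formula $\theta^*(x)$.

As an example, consider
$$\blacklozenge\top\wedge\blacksquare\blacklozenge\top\wedge\blacksquare\Diamond\bigl(p\wedge\blacksquare(\neg p\wedge\Box\neg p)\bigr).$$
On transitive domains it produces columns $b_1\sqsubset b_2\sqsubset\cdots$, and for each $b_j$ an instant $u_j$ witnessing the last conjunct. The instant $u_{j+1}$ must be strictly earlier than $u_j$. The formula is satisfiable on the flow $t_0<\cdots<u_2<u_1$, but on no well-ordered flow. Thus we cannot look for periodic models over $\mathbb N$, as is done in [16].

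### 2.2. Compass structures

Let $U=\{0,1\}^*$. We write $\prec$ for the strict prefix order and $u\wedge v$ for the longest common prefix of $u$ and $v$, their *meet*. We put $u\lhd v$ if $(u\wedge v)0\preceq u$ or $(u\wedge v)1\preceq v$. This is the left-to-right order of $U$, and it is isomorphic to $(\mathbb Q,<)$.

For ${\sqsubset}\in\{\prec,\lhd\}$, a *compass structure over* $\sqsubset$ is an expanding model over a flow whose domains are induced subframes of $(U,\sqsubset)$.

**Proposition 2.1.**

1. *A monodic sentence that has a model with strict linear orders as domains is satisfied in a compass structure over $\lhd$.*
2. *A bimodal formula that has a model with domains in* K4 *(resp.,* K4.3*) is satisfied in a compass structure over $\prec$ (resp., $\lhd$).*

*In both cases the new flow is dense if the old one is.*

*Proof.* Keep only the instant of evaluation and its successors. The domains form a chain, so they are induced subframes of their union $V$. Viewing the model as a two-sorted first-order structure, we may assume by the Löwenheim–Skolem theorem that it is countable. The first claim follows, since every countable linear order embeds in $(U,\lhd)$.

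For the second claim, keep only the column of evaluation $a_0$ and its successors. We define a frame $V'$, increasing subframes $V'_t$, and a map $h:V'\to V$ that has $a_0$ in the image of every $V'_t$ and restricts to a bounded morphism $V'_t\to V_t$. Since $h$ does not depend on $t$, pulling back the valuation along $h$ preserves the truth of all bimodal formulas.

For K4, let $V'$ consist of the words $a_1\cdots a_m$, with $m\ge0$ and $a_0\sqsubset a_1\sqsubset\cdots\sqsubset a_m$, ordered by strict prefix. Let $h$ send such a word to $a_m$, and let $V'_t$ contain the words over $V_t$. After numbering the elements of $V$, the letter code $n\mapsto1^n0$ embeds $V'$ in $(U,\prec)$.

For K4.3, let $V'$ contain $(a,0)$ for every irreflexive $a$, and all $(a,n)$, with $n\in\mathbb N$, for every reflexive $a$. Fix an auxiliary linear order on $V$. Put $(a,m)$ before $(b,n)$ if $a\sqsubset b$ and either $b\not\sqsubset a$ or $(m,a)$ lexicographically precedes $(n,b)$. This is a countable strict linear order, so it embeds in $(U,\lhd)$. Take $h(a,n)=a$ and $V'_t=h^{-1}(V_t)$. ∎

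### 2.3. Rows, shadings, and challenges

Until the end of Section 3, fix ${\sqsubset}\in\{\prec,\lhd\}$ and a monodic sentence $\varphi$. Replacing closed subformulas $\Diamond\psi$ with $\exists x\,\Diamond(x=x\wedge\psi)$, we assume that every subformula $\Diamond\psi$ has exactly one free variable. Let $\Delta$ be the set of these formulas $\psi$, and take a fresh unary predicate $N_\psi$ for each. As in [10], we obtain from a subformula $\chi$ a first-order formula $\chi^\flat$ by replacing each outermost $\Diamond\psi(x)$ with $N_\psi(x)$.

A *row* $W$ is a nonempty subframe of $(U,\sqsubset)$ with an interpretation of the unary predicates of $\varphi$ and of the $N_\psi$. The *observables* and the *requests* of $a\in W$ are
$$\mathrm{Obs}_W(a)=\{\psi\in\Delta: W\models\psi^\flat[a]\},\qquad \mathrm{Req}_W(a)=\{\psi\in\Delta: W\models N_\psi[a]\}.$$

A *pattern* $c$ is a finite, nonempty, prefix-closed subset of $U$, some of whose nodes $a$ carry a label $\lambda_c(a)\subseteq\Delta$. A *tree embedding* is a map $f:c\to U$ such that $ui\preceq v$ implies $f(u)i\preceq f(v)$, for $u,v\in c$ and $i\in\{0,1\}$. Such a map is injective, preserves meets, and preserves and reflects both $\prec$ and $\lhd$. Every finite nonempty meet-closed subset of $U$ is the image of a unique prefix-closed set under a tree embedding, so we may regard it, once labelled, as a pattern. Unlabelled nodes serve only to supply meets.

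We write $c\le c'$ if some tree embedding of $c$ into $c'$ sends every labelled node to a node with the same label. By Kruskal's theorem [12], finite terms over a finite ranked alphabet are well-quasi-ordered by homeomorphic embedding. A pattern is such a term, where the symbol at a node records its label and which children it has. Hence $\le$ is a well-quasi-order, and *every descending chain of downward closed sets of patterns stabilizes*.

The *shading* $\mathrm{Sh}(W)$ of a row $W$ is the set of patterns $c$ that have a tree embedding $f$ with $f(a)\in W$ and $\mathrm{Req}_W(f(a))=\lambda_c(a)$ for all labelled nodes $a$.

**Definition 2.2.** A *challenge* is a pair $(c,\alpha)$, where $c$ is a pattern and $\alpha$ is a set of pairs $(a,\psi)$ with $a$ labelled and $\psi\in\lambda_c(a)$. An *answer* to it is a row $W$ with a tree embedding $f:c\to U$ that maps the labelled nodes into $W$ and satisfies:

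1. $\mathrm{Obs}_W(f(a))\cup\mathrm{Req}_W(f(a))\subseteq\lambda_c(a)$ for all labelled $a$;
2. $\psi\in\mathrm{Obs}_W(f(a))\cup\mathrm{Req}_W(f(a))$ for all $(a,\psi)\in\alpha$.

The answer is *fulfilling* if $\psi\in\mathrm{Obs}_W(f(a))$ for some $(a,\psi)\in\alpha$. It is *idle* if $\psi\in\mathrm{Req}_W(f(a))$ for all $(a,\psi)\in\alpha$. It is *within* a set $C$ of patterns if $\mathrm{Sh}(W)\subseteq C$.

## 3. Deciding the satisfiability problem

We treat two modes together: the *general* mode, for arbitrary flows, and the *dense* mode, for $\mathbb Q$. We first characterize satisfiability by a closure condition on shadings, and then show that the condition can be checked.

For a set $C$ of patterns, let $\mathrm{Pre}(C)$ be the set of patterns $c$ such that

- every challenge $(c,\alpha)$ with $\alpha\neq\emptyset$ has a fulfilling answer within $C$;
- in the dense mode, every challenge $(c,\alpha)$ also has an idle answer within $C$.

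The operator $\mathrm{Pre}$ is monotone. We call $C$ *safe* if $C\subseteq\mathrm{Pre}(C)$. A *certificate* for $\varphi$ consists of a safe set $C$ and a row $W_0$ such that $W_0\models\varphi^\flat$ and $\mathrm{Sh}(W_0)\subseteq C$.

### 3.1. From compass structures to certificates

The first lemma is a local analogue of the contraction argument of [16]: a continuation of one pattern can be attached to any pattern that embeds in it.

**Lemma 3.1.** *For every $C$, the set $\mathrm{Pre}(C)$ is downward closed.*

*Proof.* Let $e$ witness $c\le c'$, where $c'\in\mathrm{Pre}(C)$. Given a challenge $(c,\alpha)$, let $\alpha'=\{(e(a),\psi):(a,\psi)\in\alpha\}$. If $(W,f)$ is a fulfilling (resp., idle) answer to $(c',\alpha')$ within $C$, then $(W,f\circ e)$ is a fulfilling (resp., idle) answer to $(c,\alpha)$ within $C$. ∎

**Lemma 3.2.** *If $\varphi$ is satisfied in a compass structure, then it has a certificate in the general mode. If the flow is dense, then it has one in the dense mode.*

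*Proof.* Turn each domain $V_t$ into a row $W_t$ by letting $N_\psi$ hold exactly where $\Diamond\psi$ does. Then $W_t\models\chi^\flat[\bar a]$ iff $\chi[\bar a]$ holds at $t$. It suffices to show that $C=\bigcup_t\mathrm{Sh}(W_t)$ is safe.

Let $f$ witness $c\in\mathrm{Sh}(W_t)$, and let $(c,\alpha)$ be a challenge. By transitivity, $(W_s,f)$ satisfies condition 1 of Definition 2.2 for every $s>t$.

Suppose that $\alpha\ne\emptyset$. For each $(a,\psi)\in\alpha$, choose an instant after $t$ at which $\psi[f(a)]$ holds. These finitely many instants include one, say $s$, such that each of the others is later than $s$. Then $(W_s,f)$ is a fulfilling answer.

If the flow is dense, choose $u$ with $t<u<s$, or any $u>t$ when $\alpha=\emptyset$. Then $(W_u,f)$ is an idle answer. ∎

### 3.2. From certificates to models

A safe set does not say *which* request will be fulfilled next, so repeated challenges could postpone one request forever. We prevent this by ranking the rows and ignoring the requests of rows of maximal rank.

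In the next lemma rows are taken up to a renaming of their elements, and we write $\mathrm{Obs}_i,\mathrm{Req}_i$ for $\mathrm{Obs}_{W_i},\mathrm{Req}_{W_i}$.

**Lemma 3.3.** *Let $(C,W_0)$ be a certificate and $k\ge1$. There are rows $W_0,\dots,W_n$, ranks $r_0,\dots,r_n\in\{0,\dots,k\}$ with $r_0=0$, and finite nonempty sets*
$$X_i^0\subseteq\cdots\subseteq X_i^k=X_i\subseteq W_i$$
*with the following properties.*

- **(P1)** *$X_i^g\subseteq X_{i+1}^g$, and $W_i$ and $W_{i+1}$ induce the same relation $\sqsubset$ on $X_i$.*
- **(P2)** *Let $g<k$, and let $\exists y\,\chi$ be a subformula of $\varphi$. If $W_i\models\exists y\,\chi^\flat[\bar a]$ with $\bar a$ in $X_i^g$, then there is a witness in $X_i^{g+1}$.*
- **(P3)** *If $i<j$ and $a\in X_i$, then $\mathrm{Obs}_j(a)\subseteq\mathrm{Req}_i(a)$.*
- **(P4)** *If $r_i<k$, $a\in X_i$, and $\psi\in\mathrm{Req}_i(a)$, then $\psi\in\mathrm{Obs}_j(a)$ for some $j>i$ with $r_j\le r_i+1$.*
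- **(P5)** *In the dense mode, if $r_i\le g<k$, then there is $j>i$ such that $r_j=g+1$ and $r_l>g$ whenever $i<l\le j$.*

*Proof.* We append rows one at a time and maintain a finite set of open *tasks* $(a,\psi,g)$, where $g\in\{1,\dots,k\}$ is the *level* of the task. When $W_i$ is the last row, the invariant is that $\mathrm{Sh}(W_i)\subseteq C$ and that every open task has $a\in X_i$ and $\psi\in\mathrm{Req}_i(a)$.

*Appending a row.* Suppose that a row $W_i\supseteq X_{i-1}$ and its rank $r_i$ have been chosen. For $i=0$, let all the sets $X_{-1}^g$ consist of one fixed element of $W_0$. Put $X_i^0=X_{i-1}^0$. For $g=0,\dots,k-1$, obtain $X_i^{g+1}$ from $X_{i-1}^{g+1}\cup X_i^g$ by adding one witness for each of the finitely many instances of (P2). If $r_i<k$, open the task $(a,\psi,r_i+1)$ for every $a\in X_i$ and every $\psi\in\mathrm{Req}_i(a)$.

*The current challenge.* Close $X_i$ under meets in the tree where $W_i$ lies. Label each $a\in X_i$ with $\mathrm{Req}_i(a)$, and leave the added nodes unlabelled. This gives a pattern $c\in\mathrm{Sh}(W_i)\subseteq C$. The current challenge is $(c,\alpha)$, where $\alpha$ collects the pairs $(a,\psi)$ of the open tasks. When we use an answer $(W,f)$ as the next row, we identify each $a\in X_i$ with $f(a)$.

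*Rounds.* We start by appending $W_0$ with rank $0$. As long as some task is open, we perform a round. Take as $W_{i+1}$ a fulfilling answer within $C$ to the current challenge. Close all tasks $(a,\psi,g)$ with $\psi\in\mathrm{Obs}_{i+1}(a)$, let $r_{i+1}$ be the least level of a task just closed, and then append $W_{i+1}$. Condition 2 of Definition 2.2 preserves the invariant.

In the dense mode we also use the words defined by
$$w_k=\varepsilon,\qquad w_g=w_{g+1}\,(g+1)\,w_{g+1}\quad(g<k).$$
Right after appending the initial row or the fulfilling row of a round, say of rank $r$, we append further rows whose ranks spell $w_r$. Each is an idle answer within $C$ to the challenge that is current at that moment. These rows close no task, and they preserve the invariant because they are idle.

*Termination.* Let $n_g$ be the number of open tasks of level $g$. Consider a round whose fulfilling row has rank $r$. It closes a task of level $r$ and none of smaller level. All letters of $w_r$ exceed $r$, so the round opens only tasks of level greater than $r$. Thus $(n_1,\dots,n_k)$ decreases lexicographically, and the construction stops with no open task.

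*Consistency.* Properties (P1) and (P2) hold by construction. Condition 1 of Definition 2.2 gives $\mathrm{Obs}_j(a)\subseteq\mathrm{Req}_{j-1}(a)\subseteq\cdots\subseteq\mathrm{Req}_i(a)$, which is (P3).

*Fulfillment.* The task $(a,\psi,r_i+1)$ is open just after $W_i$ is appended. The later row that closes it has rank at most $r_i+1$. This is (P4).

*Density.* By downward induction on $g$, every occurrence of a letter $h$ in $w_g$ is immediately followed by $w_h$. Hence every row $W_i$ is immediately followed by rows whose ranks spell $w_{r_i}$. If $r_i\le g<k$, this word begins with $w_{g+1}\,(g+1)$, all of whose letters exceed $g$. This is (P5). ∎

We now let $k$ tend to infinity.

**Theorem 3.4.** *If $\varphi$ has a certificate, then it has an expanding model whose flow is a strict linear order and whose domains are strict partial orders. The domains are linear if $\sqsubset$ is $\lhd$, and the flow is $(\mathbb Q,<)$ in the dense mode.*

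*Proof.* We use a first-order language with one sort for instants and one for columns. Its symbols are:

- the relations $<$ and $\sqsubset$, and a constant $t_0$;
- a relation $P(t,a)$ for each unary predicate $P$ of $\varphi$;
- a relation $S_\chi(t,\bar a)$ for each subformula $\chi$ of $\varphi$;
- for each $g\in\mathbb N$, a set $T^g$ of instants and a binary relation, written $a\in X_t^g$.

The theory $\Gamma$ says that $<$ is a strict linear order with least element $t_0$, that $\sqsubset$ is a strict partial order (linear in the case of $\lhd$), that $t_0\in T^0$, that $X^0_{t_0}\neq\emptyset$, and that $S_\varphi(t_0)$ holds. For every $g$, it also contains the following axioms, in which $\bar a,a,b$ range over $X_t^g$.

1. $T^g\subseteq T^{g+1}$, $X_t^g\subseteq X_t^{g+1}$, and $X_t^g\subseteq X_s^g$ whenever $t<s$.
2. For atomic $\chi$, the relation $S_\chi(t,\bar a)$ agrees with $=$, $\sqsubset$, or $P(t,\cdot)$. The relations $S_\chi(t,\bar a)$ respect the Boolean connectives.
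3. $S_\chi(t,\bar a,b)$ implies $S_{\exists y\chi}(t,\bar a)$. Conversely, $S_{\exists y\chi}(t,\bar a)$ implies $S_\chi(t,\bar a,b')$ for some $b'\in X_t^{g+1}$.
4. If $t<s$ and $S_\psi(s,a)$, with $\psi\in\Delta$, then $S_{\Diamond\psi}(t,a)$.
5. If $t\in T^g$ and $S_{\Diamond\psi}(t,a)$, then $S_\psi(s,a)$ for some $s>t$ in $T^{g+1}$.
6. In the dense mode: for every $t\in T^g$ there is $u>t$ in $T^{g+1}$ such that $u<s$ for all $s>t$ in $T^g$.

Apply Lemma 3.3 for a given $k$. Take $0,\dots,n$ as instants and $X_n$ as the set of columns. Put $T^g=\{i:r_i\le g\}$. For arguments in $X_i$, read $P$ off $W_i$, and let $S_\chi(i,\bar a)$ mean $W_i\models\chi^\flat[\bar a]$. By (P1)–(P5), this structure satisfies the initial axioms and all axioms with $g<k$. By compactness, $\Gamma$ has a countable model.

In that model, let $T=\bigcup_gT^g$, and let $V_t=\bigcup_gX_t^g$ for $t\in T$. By axiom 1, these sets form an expanding model. We claim that, for $t\in T$ and $\bar a$ in $V_t$,
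$$t\models\chi[\bar a]\quad\text{iff}\quad S_\chi(t,\bar a).$$
The proof is by induction on $\chi$. At each step we choose $g$ so large that $t\in T^g$ and the finitely many columns involved lie in $X_t^g$. Axiom 2 handles atoms and Boolean connectives, axiom 3 handles both directions for $\exists$, and axioms 4 and 5 handle both directions for $\Diamond$. Hence $\varphi$ holds at $t_0$.

In the dense mode, axiom 6 makes $T$ a countable dense order with a least and no greatest element. It is therefore isomorphic to the non-negative rationals. Repeating the first domain and its valuation at all negative instants gives a model over $\mathbb Q$. ∎

### 3.3. The decision procedure

We use two classical facts about monadic second-order logic (MSO); see [20].

- A set of finite labelled binary trees is regular iff it is MSO-definable, with effective translations. Regular sets are effectively closed under Boolean operations and relabellings, and their equality is decidable.
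- By Rabin's theorem [18], every MSO-definable set of labellings of $U$ is recognized by a computable nondeterministic tree automaton. Acceptance depends only on the states that occur infinitely often along each branch, and emptiness is decidable.

**Lemma 3.5.** *If $C$ is regular, then $\mathrm{Pre}(C)$ is effectively regular, and one can decide whether some row $W$ satisfies $W\models\varphi^\flat$ and $\mathrm{Sh}(W)\subseteq C$.*

*Proof.* A row is a labelling of $U$ over a finite alphabet, and its first-order properties are MSO-definable. So is the condition $\mathrm{Sh}(W)\subseteq C$. It says that, for every finite nonempty meet-closed $Y\subseteq U$ and every $X\subseteq Y\cap W$, the pattern obtained from $Y$ by labelling the nodes of $X$ with their requests belongs to $C$. Finiteness is MSO-definable in $U$, and so are the child relations of this pattern. We can therefore relativize to $Y$ an MSO definition of $C$. This proves the second claim.

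For the first claim, view a challenge as a finite tree whose letter at $a$ records the label of $a$, if any, and the set $\{\psi:(a,\psi)\in\alpha\}$. We show that the set $E$ of challenges with a fulfilling answer within $C$ is effectively regular.

Encode a challenge together with an answer $(W,f)$ as a labelling of $U$ with two components. The first describes $W$. The second puts the letter of $a$ at $f(a)$, and a symbol $\#$ outside the image of $f$. The encodings of fulfilling answers within $C$ form an MSO-definable set. Let $\mathcal A$ be a tree automaton for it.

Call a state *free* if $\mathcal A$ accepts from it some tree whose second component is $\#$ everywhere. Free states can be computed by emptiness tests. Write $p\to q$ if some transition from $p$, on a letter with second component $\#$, sends $q$ to one child and a free state to the other. Let $\to^*$ be the reflexive and transitive closure of $\to$.

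An automaton on finite trees guesses, for each node $a$ of the challenge, a transition of $\mathcal A$ from a state $p_a$ to states $(p_a^0,p_a^1)$, on a letter whose second component is the letter of $a$. It checks that

- $p\to^*p_\varepsilon$ for some initial state $p$;
- $p_a^i\to^*p_{ai}$ if the child $ai$ exists;
- $p_a^i$ is free if the child $ai$ does not exist.

An accepting run of $\mathcal A$, restricted to the image of $f$, gives such a guess. Conversely, a successful guess expands to a run of $\mathcal A$ by inserting the finite paths that witness $\to^*$ and accepting runs from the free states. Every infinite branch eventually enters one of the latter, so the run is accepting. Hence the automaton recognizes $E$.

The same construction works for idle answers. Finally, $\mathrm{Pre}(C)$ is obtained from these sets by Boolean operations and by the relabelling that forgets $\alpha$. ∎

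**Proposition 3.6.** *In either mode, it is decidable whether $\varphi$ has a certificate.*

*Proof.* Let $C_0$ be the set of all patterns and $C_{m+1}=\mathrm{Pre}(C_m)$. By monotonicity and Lemma 3.1, this is a descending chain of downward closed sets, so $C_{m+1}=C_m$ for some $m$. By Lemma 3.5, we can compute the chain and find such an $m$. The set $C_m$ is safe, and by induction it contains every safe set. Thus a certificate exists iff some row $W$ satisfies $W\models\varphi^\flat$ and $\mathrm{Sh}(W)\subseteq C_m$. This is decidable by Lemma 3.5. ∎

The main result follows by combining the pieces.

**Theorem 3.7.**

1. *Satisfiability of monodic sentences in expanding models whose domains are strict linear orders is decidable, both over the class of all linear flows and over $(\mathbb Q,<)$.*
2. *The logic $L_1\times^eL_2$ is decidable for $L_1\in\{\mathrm{K4.3},\mathrm{S4.3},\mathrm{Log}\,\mathbb Q\}$ and $L_2\in\{\mathrm{K4},\mathrm{S4},\mathrm{K4.3},\mathrm{S4.3}\}$.*

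*Proof.* Use the dense mode for $\mathbb Q$ and the general mode otherwise. For the first claim, take $\sqsubset$ to be $\lhd$. By Proposition 2.1, Lemma 3.2, and Theorem 3.4, a sentence is satisfiable iff it has a certificate. Proposition 3.6 then applies.

For the second claim, suppose first that neither component is S4 or S4.3. Given a bimodal formula $\theta$, let $\varphi=\exists x\,\theta^*(x)$, and take $\sqsubset$ to be $\prec$ for K4 and $\lhd$ for K4.3. If $\theta$ is satisfiable, Proposition 2.1 and Lemma 3.2 give a certificate. Conversely, Theorem 3.4 turns a certificate into a model of $\theta$ with flow in $L_1$ and domains in $L_2$.

If a component is S4 or S4.3, replace its diamond throughout with the reflexive version, $\chi\vee\Diamond\chi$ or $\chi\vee\blacklozenge\chi$, and test satisfiability with K4 or K4.3 in its place. The replacement changes nothing on reflexive frames, and a model of the new formula yields a model of $\theta$ by taking reflexive closures. ∎

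## 4. Undecidability over Noetherian domains

Compactness may create infinite ascending chains in the domains. We show that decidability is lost when such chains are forbidden. Encodings of faulty machines in expanding domains were used over $\mathbb N$ in [9, 11]. Here the chain condition does the work that the flow $\mathbb N$ does there: it prevents time from continuing beyond the simulated run.

A *counter automaton* has finitely many states and transitions, with an initial state and a set of accepting transitions. Each transition increments a counter, decrements it, or tests it for zero. Counters start at $0$. With *incrementing errors*, they may also increase spontaneously. It is undecidable whether such an automaton has a run with incrementing errors that takes accepting transitions infinitely often (Demri and Lazić [2], building on Ouaknine and Worrell [17]).

Along a path $\delta_0\delta_1\cdots$ from the initial state, define the *minimal values* of the counters by performing increments and decrements as usual, except that decrementing $0$ gives $0$. These values are lower bounds for the values in any run along the path. Hence the path underlies a run iff every zero test finds minimal value $0$.

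**Theorem 4.1.** *The logic $L_1\times^eL_2$ is undecidable for $L_1\in\{\mathrm{K4.3},\mathrm{S4.3},\mathrm{Log}\,\mathbb Q\}$ and $L_2\in\{\mathrm{GL},\mathrm{Grz},\mathrm{GL.3},\mathrm{Grz.3}\}$.*

*Proof.* In this proof all modalities denote their reflexive versions, and $\le$ and $\sqsubseteq$ are the reflexive closures of $<$ and $\sqsubset$.

We use a variable for each transition $\delta$, a variable $m_i$ for each counter $i$, and variables $p,q,\mathit{acc},\mathit{new},\mathit{nxt},\mathit{sep}$. Put
$$B_i=\Diamond(q\wedge m_i),\qquad A_i=\Diamond(p\wedge B_i),\qquad D_i=B_i\wedge\neg A_i.$$
Intuitively, a column counts as a unit of counter $i$ before the current transition if it satisfies $B_i$, and after it if it satisfies $A_i$. The formula $\theta$ is the conjunction of

1. $\neg\mathit{new}$, $\Box\Diamond\mathit{acc}$, and the disjunction of the transitions that leave the initial state;
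2. $\Box(\blacklozenge z\to\blacksquare z)$, where $z$ ranges over $p$, $q$, $\mathit{acc}$, and the transitions;
3. $\Box(\delta\to\theta_\delta)$ for each transition $\delta$.

Let $\mathit{succ}_\delta$ be the disjunction of the transitions that leave the target state of $\delta$. Then $\theta_\delta$ is the conjunction of

- (a) $\blacksquare\bigl(\neg\mathit{new}\to\blacklozenge(\Box\mathit{sep}\wedge\blacklozenge\mathit{new})\bigr)$;
- (b) $\blacksquare\bigl(\mathit{new}\to\Diamond(\mathit{nxt}\wedge\Box\neg\mathit{new}\wedge\mathit{succ}_\delta)\bigr)$;
- (c) $\blacksquare\bigl(\mathit{new}\to\neg\Diamond(p\wedge\Diamond(q\wedge\Diamond\mathit{nxt}))\bigr)$;
- (d) $\blacksquare\bigl(\mathit{new}\to\neg\Diamond(\mathit{acc}\wedge\Diamond\mathit{nxt})\bigr)$, if $\delta$ is not accepting;
- (e) for each counter $i$, the formula $\neg\blacklozenge(D_i\wedge\blacklozenge(\mathit{sep}\wedge\blacklozenge D_i))$ if $\delta$ decrements $i$, and $\neg\blacklozenge D_i$ otherwise;
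- (f) $\blacksquare(\mathit{new}\to A_i)$ if $\delta$ increments $i$, and $\neg\blacklozenge A_i$ if $\delta$ tests $i$.

We show that $\theta$ is satisfiable iff the automaton has an accepting run.

*From runs to models.* Let $\delta_0\delta_1\cdots$ underlie an accepting run. Match each decrement with the earliest preceding increment of the same counter that is still unmatched, if there is one. At a zero test, all preceding increments of the tested counter have already been matched.

Take the flow $\mathbb N$. At the instants $3j$, $3j+1$, and $3j+2$, let the domain be the chain $a_0\sqsubset b_0\sqsubset\cdots\sqsubset a_j\sqsubset b_j$. The variables hold exactly as follows:

- $\delta_j$ holds on all columns at $3j$, $q$ at $3j+1$, and $p$ at $3j+2$;
- $\mathit{acc}$ holds on all columns at $3j+1$ if $\delta_j$ is accepting;
- $\mathit{sep}$ holds on the columns $a_j$, $\mathit{new}$ at $(3j,b_j)$, and $\mathit{nxt}$ at $(3j+3,b_j)$;
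- if $\delta_j$ increments $i$, then $m_i$ holds on $b_j$ up to and including the instant $3j'+1$, where $\delta_{j'}$ is the matching decrement, and forever if there is none.

At the instant $3j$, the formula $A_i$ holds exactly on the columns of those increments of $i$ that are still unmatched after $\delta_j$. The formula $D_i$ holds only on the column of the increment of $i$ matched with $\delta_j$, if there is one. This gives (e) and (f), and the other conjuncts are immediate. So $\theta$ holds at $(0,a_0)$.

The domains are finite chains. Since all modalities are reflexive, we may take either order to be strict or reflexive. We may also replace each instant $t$ with the rational interval $[t,t+1)$ and repeat the first domain at the negative instants. This covers all the listed products.

*From models to paths.* Suppose that $\theta$ holds at $(u_0,b_{-1})$, and choose an initial transition $\delta_0$ true there. By conjunct 2, at each instant from $u_0$ on, the variables listed in it have the same value on all columns $b\sqsupseteq b_{-1}$.

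Assume that $\delta_j$ holds at $u_j$ and that $\mathit{new}$ fails at $(u_j,b_{j-1})$. By (a), there are $b_{j-1}\sqsubseteq a_j\sqsubseteq b_j$ in $V_{u_j}$ with $\Box\mathit{sep}$ at $(u_j,a_j)$ and $\mathit{new}$ at $(u_j,b_j)$. By (b), there is $u_{j+1}\ge u_j$ such that $(u_{j+1},b_j)$ satisfies $\mathit{nxt}$, $\Box\neg\mathit{new}$, and some transition $\delta_{j+1}$ that follows $\delta_j$. This defines an infinite path. The columns $b_0,b_1,\dots$ are pairwise distinct, because for $l>j$ the variable $\mathit{new}$ holds at $(u_l,b_l)$ and fails at $(u_l,b_j)$.

*Counters.* We claim that $A_i$ at $(u_j,b_l)$, for $0\le l\le j$, implies $B_i$ at $(u_{j+1},b_l)$. Indeed, there are instants $u_j\le s\le s'$ with $p$ at $(s,b_l)$ and $q\wedge m_i$ at $(s',b_l)$. By (c) applied to $b_j$, we cannot have $s'\le u_{j+1}$. Hence $u_{j+1}\le s'$, as required.

Let $x_i(j)$ count the columns among $b_0,\dots,b_j$ that satisfy $A_i$ at $u_j$, and put $x_i(-1)=0$. By (e), none of these columns satisfies $D_i$ unless $\delta_j$ decrements $i$. In that case at most one does, since a separator lies between any two of them.

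By the claim, $x_i(j)\ge x_i(j-1)-1$ if $\delta_j$ decrements $i$, and $x_i(j)\ge x_i(j-1)$ otherwise. Using also (f), we get $x_i(j)\ge x_i(j-1)+1$ if $\delta_j$ increments $i$, and $x_i(j)=0$ if it tests $i$. Thus $x_i$ bounds the minimal value of counter $i$ from above, and all zero tests succeed.

*Acceptance.* No instant lies after all the $u_j$, since its domain would contain the infinite ascending chain $b_0,b_1,\dots$. Given $J$, conjunct 1 provides an instant $s\ge u_J$ where $\mathit{acc}$ holds. Hence $u_j\le s\le u_{j+1}$ for some $j\ge J$, and $\delta_j$ is accepting by (d). ∎

## 5. Conclusions

We have determined the decidability of the expanding products of K4.3, S4.3, and the logic of the rationals with eight standard transitive logics. For the four whose frames form a first-order definable class, compactness reduces the fulfillment of requests to a local condition on shadings, and contraction makes that condition decidable. For the four Noetherian ones, the domains can keep time from running past an $\omega$-sequence, and the products are undecidable.

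Two questions remain. First, our termination argument rests on Kruskal's theorem, and we have not determined the complexity of the decidable products. Second, we do not know whether the until operator can be added. Its negation asks for a witness *between* two given instants, whereas the construction of Lemma 3.3 only appends rows at the end.
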